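\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\inp}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Solutions of the Spinorial Yamabe Equation on Closed Spin Manifolds: Generic Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
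\maketitle

\begin{abstract}
We study the conformally invariant Dirac equation
\[
D_g\psi=|\psi|_g^{\frac2{m-1}}\psi
\]
on a closed spin manifold $(M,g)$ of dimension $m\geq6$. Its solutions correspond to conformal metrics carrying an eigenspinor of constant length. On general manifolds, existence has so far been deduced from a strict inequality for the B\"ar-Hijazi-Lott invariant, and the announced proof of that inequality in these dimensions is now known to have a gap.

We prove that on every such manifold the equation has a non-trivial solution for a set of metrics which is open and dense in the $C^2$-topology. Nothing is assumed about the topology of $M$, its symmetries, or the kernel of $D_g$. The proof is governed by a Hermitian endomorphism that depends quadratically on the Weyl tensor. If it has a negative eigenvalue, the strict inequality holds. If it is positive definite, we show that the attraction between two bubbles can balance the effect of the curvature, and we obtain arbitrarily many solutions just above twice the energy of the sphere. Whether the equation is solvable for every metric remains open.
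\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $m$ with a fixed spin structure. A Riemannian metric $g$ determines a Hermitian spinor bundle $\mbs(M)$ and a Dirac operator $D_g$. Throughout the paper
\[
2^*=\frac{2m}{m-1},\qquad p=\frac{2m}{m+1},\qquad I_0=\Big(\frac m2\Big)^m\omega_m,
\]
where $\omega_m$ is the volume of the unit sphere $S^m$. The \emph{spinorial Yamabe equation} is
\begin{equation}\label{SY}
D_g\psi=|\psi|_g^{2^*-2}\psi\quad\text{on }M .
\end{equation}
It is conformally invariant, and the basic question is whether it has a solution $\psi\not\equiv0$.

The usual approach is to minimize. The B\"ar-Hijazi-Lott invariant is
\begin{equation}\label{BHL}
\lambda_{min}^+(M,g)=\inf\Big\{\frac{\|D_g\psi\|_{L^p}^2}{\int_M(D_g\psi,\psi)}\ :\ \int_M(D_g\psi,\psi)>0\Big\}.
\end{equation}
It never exceeds its value $I_0^{1/m}$ on the round sphere \cite{AGHM}. Ammann \cite{Am} proved that if
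\begin{equation}\label{strict}
\lambda_{min}^+(M,g)<I_0^{1/m},
\end{equation}
then Eq.~\eqref{SY} has a solution with $\int_M|\psi|^{2^*}=\lambda^+_{min}(M,g)^m$.

Suppose $D_g$ is invertible and $g$ is flat near a point. Then \eqref{strict} holds when the mass endomorphism at that point has a positive eigenvalue \cite{AHM}, and this endomorphism is generically non-zero among such metrics \cite{ADHH}. Any metric can be flattened near a point by a $C^1$-small change. This is impossible by a $C^2$-small change if the curvature does not vanish there, so these results say nothing about a $C^2$-neighborhood of a typical metric. They also do not apply when the index theorem forces harmonic spinors.

Isobe and Xu \cite{IX} studied Eq.~\eqref{SY} for a family of metrics near the round sphere which are not conformally flat, and asked what role the Weyl tensor plays in general. Sire and Xu \cite{SX} announced \eqref{strict} for all metrics in dimension $m\geq6$ that are not locally conformally flat. This would have made Eq.~\eqref{SY} solvable for a dense set of metrics. However, Wei and Xu \cite{WX} have acknowledged a gap in that proof. They also showed that, in contrast with the scalar Yamabe problem, the Weyl tensor can \emph{raise} the energy of a bubble. The solutions that they construct by concentration, like those in \cite{IX,ISX}, belong to special metrics on $S^m$ close to the round one.

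The purpose of this paper is to prove generic solvability on every closed spin manifold of dimension $m\geq6$, whether or not \eqref{strict} holds.

\subsection{Existence results for the PDE problem}

All metrics below are smooth.

\begin{Thm}\label{main1}
Let $(M,g)$ be a closed spin manifold of dimension $m\geq6$, let $O\subset M$ be open and non-empty, and let $\delta>0$. There is a metric $\tilde g$, with $\tilde g=g$ outside $O$ and $\|\tilde g-g\|_{C^2}<\delta$, such that for every metric in a $C^2$-neighborhood of $\tilde g$, Eq.~\eqref{SY} has a solution with
\[
0<\int_M|\psi|^{2^*}<2I_0+\delta .
\]
In particular, Eq.~\eqref{SY} has a non-trivial solution for a $C^2$-open and dense set of metrics on $M$.
\end{Thm}

To describe the solutions, we attach to every algebraic Weyl tensor $W$ a Hermitian endomorphism $A_W$ of the spinor module, quadratic in $W$; see \eqref{AW}. It is invertible for a dense set of tensors $W$, and positive definite for a non-empty open set of them. We write $W(x)$ for the Weyl tensor of $g$ at $x$.

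\begin{Thm}\label{main2}
Let $(M,g)$ be a closed spin manifold of dimension $m\geq6$ and let $x_0\in M$.
\begin{itemize}
\item[$(1)$] If $A_{W(x_0)}$ has a negative eigenvalue, then \eqref{strict} holds for all metrics in a $C^1$-neighborhood of $g$.
\item[$(2)$] Let $A_{W(x_0)}$ be positive definite, let $O$ be a neighborhood of $x_0$, and let $\ell\geq1$ and $\delta>0$. There is a metric $\tilde g$, with $\tilde g=g$ outside $O$ and $\|\tilde g-g\|_{C^2}<\delta$, such that for every metric in a $C^2$-neighborhood of $\tilde g$, Eq.~\eqref{SY} has solutions $\psi_1,\dots,\psi_\ell$ whose length functions are pairwise different and which satisfy
\[
2I_0<\int_M|\psi_i|^{2^*}<2I_0+\delta .
\]
\end{itemize}
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(1)] The new ingredient is part (2). Part (1) is a test spinor computation of the kind made in \cite{SX,WX}, and a Weyl endomorphism of the same type already occurs in \cite{WX}. We include a proof because both parts are needed for Theorem \ref{main1}.
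\item[(2)] The solutions in part (2) have different lengths, so they are not related by the natural actions of $S^1$ or $S^3$ on spinors.
\item[(3)] These results fall short of a complete answer to the existence question. We do not prove solvability for every metric, nor density in the $C^\infty$-topology, and we do not treat $m\leq5$.
\end{itemize}
\end{Rem}

\subsection{Geometric applications}

If $\psi$ solves Eq.~\eqref{SY}, then on the set $\{\psi\neq0\}$ the metric $\bar g=|\psi|^{4/(m-1)}g$ carries a spinor $\varphi$ with $D_{\bar g}\varphi=\varphi$ and $|\varphi|\equiv1$. Following \cite{Am}, we call $\bar g$ a generalized conformal metric. The two theorems above, together with Lemma \ref{lemA}, give the following alternative.

\begin{Cor}\label{cor}
Let $M$ be a closed spin manifold of dimension $m\geq6$ and let $\ell\geq1$. For every $g$ in a $C^2$-open and dense set of metrics, at least one of the following holds:
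\begin{itemize}
\item[$(a)$] the strict inequality \eqref{strict} is true, and $\lambda^+_{min}(M,g)$ is attained;
\item[$(b)$] the conformal class of $g$ contains $\ell$ different generalized metrics, each carrying a unit-length eigenspinor with eigenvalue $1$.
\end{itemize}
\end{Cor}

Since our perturbations are $C^2$-small, they preserve every open condition on the curvature tensor, such as positive Ricci curvature or strictly pinched sectional curvature. Thus Eq.~\eqref{SY} is solvable for a dense set of metrics within each such class.

\subsection{Overview of the method}

Let $A=A_{W(x_0)}$. A bubble of size $\eps\mu$ near $x_0$, with unit spinor $\ga$, has energy
\[
\frac{I_0}{2m}+\eps^4\mu^4(A\ga,\ga)+o(\eps^4).
\]
If $A>0$, the correction term is increasing in $\mu$, so a single bubble has no equilibrium. Two bubbles at distance $d$ interact at order $(\eps/d)^{m-1}$, with a sign that depends on their spinors. For $d=\eps^{(m-5)/(m-1)}$ the two effects have the same size, and they balance at a maximum with respect to the common scale.

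It remains to hold the centers in place. On the scale of the bubbles the force between the centers is smaller by the factor $\eps/d\to0$. It is therefore enough to decrease the Weyl tensor very slightly in two balls of radius comparable to $\eps$, and this is a $C^2$-small change of the metric. Harmonic spinors enter as finitely many additional directions in which the energy is maximized.

We use the Lyapunov-Schmidt method as in \cite{AM,IX}, and the non-degeneracy of the bubble proved by Isobe \cite{Is13}. Balancing self-energy against the interaction of two bubbles is a known device for scalar equations with suitably chosen data; see \cite{BM,Yan}. Here the background metric is arbitrary, the self-energy comes from its own Weyl tensor, and the perturbation serves only to fix the centers.

\subsection{Organization of the paper}

Section \ref{sec2} sets up the variational framework and a finite dimensional critical point lemma. Section \ref{sec3} treats a single bubble and proves Theorem \ref{main2}\,(1). Section \ref{sec4} constructs the two-bubble solutions and completes the proofs. Elementary estimates are collected in the Appendix.

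\section{The precise framework}\label{sec2}

\subsection{Configuration spaces}

We write $(\cdot,\cdot)$ for the real part of the Hermitian product, $\inp\psi\varphi=\int_M(\psi,\varphi)$, and $\|\cdot\|_q$ for the $L^q$-norm. Put
\[
f(\psi)=|\psi|^{2^*-2}\psi,\qquad a=\frac{m-1}2,\qquad c_0=\frac{I_0}{2m}.
\]
Let $E=H^{1/2}(M,\mbs(M))$, with norm $\|\cdot\|$. Then $W^{1,p}\subset E\subset L^{2^*}$ and $L^p\subset E^*$. The functional
\[
J(\psi)=\frac12\inp{D_g\psi}\psi-\frac1{2^*}\int_M|\psi|^{2^*}
\]
is of class $C^2$ on $E$. Its critical points are $C^1$ solutions of Eq.~\eqref{SY} \cite[Appendix]{Is11}, and they satisfy $\int_M|\psi|^{2^*}=2mJ(\psi)$.

Let $\mbs_m$ be the spinor module and $e_1,\dots,e_m$ the standard basis of $\R^m$. For $\mu>0$ and a unit spinor $\ga\in\mbs_m$, the bubble
\[
\U=\U_{\mu,\ga}(y)=\frac{(m\mu)^a}{(\mu^2+|y|^2)^{m/2}}\,(\mu-y)\cdot\ga
\]
solves $D_0\U=f(\U)$, where $D_0$ is the Euclidean Dirac operator, and $\int_{\R^m}|\U|^{2^*}=I_0$. Let $\mathsf T_{\mu,\ga}$ be the real span of $\pa_1\U,\dots,\pa_m\U$, of $\pa_\mu\U$, and of the spinors $\U_{\mu,\ga'}$ with $(\ga',\ga)=0$. Isobe's non-degeneracy theorem \cite[Sections 5, 6]{Is13} states that
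\begin{equation}\label{nondeg}
\big\{\phi\in L^{2^*}(\R^m):\ D_0\phi=f'(\U)\phi\big\}=\mathsf T_{\mu,\ga}.
\end{equation}
It is formulated there for spinors which also have $|D_0|^{1/2}\phi\in L^2$. This is automatic here, by the Hardy-Littlewood-Sobolev inequality, because $D_0\phi\in L^p$.

\subsection{Reduction to Euclidean charts}

In a chart, any metric can be written uniquely as $e^{2u}\exp(h)$, with $h$ a symmetric trace-free matrix function. Multiplication of spinors by $e^{au}$ removes $u$ from $J$ and from Eq.~\eqref{SY}.

The metric $\exp(h)$ has volume form $dx$. Put $B=\exp(-h/2)$. In the orthonormal frame $\sum_jB_{ij}\pa_j$ its Dirac operator is (see \cite{BG} and \cite[Proposition 3.2]{AGHM})
\begin{equation}\label{Dh}
D_h=\sum_{i,j}B_{ij}\,e_i\cdot\pa_j+\frac12\sum_{i,j}(\pa_jB_{ij})\,e_i+\Omega,
\end{equation}
where
\[
\Omega=\frac14\sum_{i,j,k\ \mathrm{distinct}}\ \sum_{\alpha,\beta}B_{i\alpha}(\pa_\alpha B_{j\beta})(B^{-1})_{\beta k}\;e_i\cdot e_j\cdot e_k .
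\]
As $h$ is symmetric, $\Omega$ has no term linear in $h$. Hence $\Omega=\Omega_2(h)+O(|h|^2|\pa h|)$, where $\Omega_2(h)$ is a $3$-form, bilinear in $h$ and $\pa h$. The part of $D_h$ linear in $h$ is
\[
L_h=-\frac12\sum_{i,j}h_{ij}\,e_i\cdot\pa_j-\frac14\sum_{i,j}(\pa_jh_{ij})\,e_i .
\]

For an algebraic Weyl tensor $W$ put $(H_W)_{ij}(x)=-\frac13\sum_{k,l}W_{ikjl}x_kx_l$. Fix $x_0\in M$ and a smooth spin frame near $x_0$. For $q$ near $x_0$ there are charts $\Phi_q$, defined on a fixed ball of $\R^m$ and smooth in $q$, such that $\Phi_q(0)=q$, the differential $d\Phi_q(0)$ maps $e_1,\dots,e_m$ to the given frame, and
\begin{equation}\label{chart}
\Phi_q^*g=e^{2u_q}\exp(h_q),\qquad u_q(0)=0,\qquad h_q=H_{W(q)}+O(|x|^3).
\end{equation}
Indeed, one takes normal coordinates of a conformal metric which agrees with $g$ to first order at $q$ and whose Ricci tensor vanishes at $q$; see \cite{LP}.

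Fix a smooth cut-off function $0\leq\chi\leq1$, supported in the domain of the charts and equal to $1$ near $0$. Let $g'$ be any metric and write $\Phi_q^*g'=e^{2u}\exp(h)$. We transplant a Euclidean spinor $\Psi$ to $(M,g')$ at scale $\eps$ by
\[
(T_q\Psi)(\Phi_q(x))=\chi(x)\,e^{-au(x)}\,\eps^{-a}\,\Psi(x/\eps),
\]
using the frame of \eqref{Dh}.

\subsection{A critical point lemma}

The following is a form of Wa\.zewski's retraction principle. It needs derivatives only in the directions in which the function is to be maximized.

\begin{Lem}\label{lemW}
Let $Y$ be a compact subset of a manifold, with boundary $\pa Y$. Let $Q$ be a product of closed Euclidean balls, with $\dim Q\geq1$, and let $F$ be a $C^1$ function near $Y\times Q$. Assume that
\begin{itemize}
\item[$(i)$] on $Y\times\pa Q$, the outward normal derivative of $F$ is negative on each face of $Q$;
\item[$(ii)$] $\max_{\{y_0\}\times Q}F<\min_{\pa Y\times Q}F$ for some $y_0\in Y$.
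\end{itemize}
Then $F$ has a critical point in $Y\times Q$.
\end{Lem}

\begin{proof}
Suppose not. Approximating $-\nabla F$ for a product metric, we get a smooth vector field $V$ with $dF(V)\leq-c<0$ on $Y\times Q$ which points strictly outward on each face of $Q$. The trajectory starting at $(y_0,b)$ leaves $Y\times Q$ in finite time. By $(ii)$ it does not meet $\pa Y\times Q$. It therefore reaches $Y\times\pa Q$ and leaves at once, so the exit time is continuous in $b$. Sending $b$ to the $Q$-component of the exit point gives a retraction of $Q$ onto $\pa Q$, which is impossible.
\end{proof}

\section{A single bubble and the Weyl tensor}\label{sec3}

From now on $m\geq6$. We write $X\lesssim X'$ if $X\leq CX'$ with $C$ independent of $\eps$.

\subsection{Basic calculations}

Differentiating the bubble gives
\[
\pa_j\U=-\frac{my_j}{\mu^2+|y|^2}\,\U-\frac{(m\mu)^a}{(\mu^2+|y|^2)^{m/2}}\,e_j\cdot\ga .
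\]
Clifford multiplication by vectors is skew-adjoint. Hence, for every symmetric matrix $S$,
\begin{equation}\label{stress}
\sum_{i,j}S_{ij}(e_i\cdot\pa_j\U,\U)=\frac{\tr S}m\,|\U|^{2^*}.
\end{equation}
The field $H_W$ is trace-free and divergence-free, and $H_W(y)y=0$. Therefore
\begin{equation}\label{LH}
L_{H_W}\U=0 .
\end{equation}

For a symmetric trace-free field $H$ with $|H|\lesssim(1+|y|)^2$ and $|\pa H|\lesssim1+|y|$, define
\[
\cq(H;\mu,\ga)=\frac1{16m}\int_{\R^m}|H|^2|\U|^{2^*}+\frac12\int_{\R^m}(\Omega_2(H)\U,\U).
\]
The integrands are $O((1+|y|)^{5-2m})$, so the integrals converge. By scaling,
\[
\cq(H_W;\mu,\ga)=\mu^4(A_W\ga,\ga),
\]
where
\begin{equation}\label{AW}
A_W=m^{m-1}\int_{\R^m}\frac{\frac1{16}|H_W|^2+\frac12(1+y)\cdot\Omega_2(H_W)\cdot(1-y)}{(1+|y|^2)^m}\,dy .
\end{equation}

\begin{Lem}\label{lemA}
The endomorphism $A_W$ is positive definite for a non-empty open set of Weyl tensors, and invertible for a dense set of them.
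\end{Lem}

\begin{proof}
Let $W\neq0$ be invariant under all coordinate reflections, for instance the Weyl tensor of $S^2\times\R^{m-2}$. Regard the second term of \eqref{AW} as an element of the Clifford algebra. It is fixed by each of the automorphisms $e_i\mapsto-e_i$, so it is a scalar. The scalar part of $(1+y)\Omega_2(1-y)$ equals that of $(1+|y|^2)\Omega_2$, which is zero. Hence $A_W$ is a positive multiple of the identity. In particular, the polynomial $W\mapsto\det A_W$ is not identically zero.
\end{proof}

Now let $W=W(x_0)$. Let $\eps\to0$, and consider points $q\to x_0$ and metrics $g'$ depending on $\eps$. Write $\Phi_q^*g'=e^{2u}\exp(h)$ and $r=\eps+|x|$. Assume that $u$ is bounded in $C^1$ and that
\begin{equation}\label{adm}
|h|\lesssim r^2,\qquad|\pa h|\lesssim r,\qquad\eps^{-2}h(\eps\,\cdot)\to H_W+H'\ \text{ in }C^1_{loc},
\end{equation}
where $H'$ has compact support. Let $\mu$ stay in a compact subset of $(0,\infty)$. For $\Z$ in a bounded subset of $\mathsf T_{\mu,\ga}$, put
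\[
U=T_q\U,\quad Z=T_q\Z,\quad R=D_{g'}U-f(U),\quad R'=D_{g'}Z-f'(U)Z .
\]

\begin{Lem}\label{lemOne}
In this situation:
\begin{itemize}
\item[$(1)$] $|U|+|Z|\lesssim\eps^ar^{1-m}$ and $|R|+|R'|\lesssim\eps^ar^{2-m}$. In particular $\|R'\|_p\lesssim\eps^2$.
\item[$(2)$] $\|R\|_p=\eps^2\big(\|L_{H'}\U\|_p+o(1)\big)$.
\item[$(3)$] The functional $J$ of the metric $g'$ satisfies
\[
J(U)=c_0+\eps^4\big(\cq(H_W+H';\mu,\ga)+o(1)\big),
\]
and this expansion may be differentiated once with respect to $\mu$.
\end{itemize}
\end{Lem}

\begin{proof}
By conformal invariance we may take $u=0$. Both $\U$ and $\Z$ are $O((1+|y|)^{1-m})$, with gradients $O((1+|y|)^{-m})$. They solve the Euclidean equation and its linearization respectively. The cut-off produces terms of size $O(\eps^a)$ in a fixed annulus. So the pointwise bounds follow from \eqref{Dh} and \eqref{adm}.

In the variable $y=x/\eps$, the spinor $\eps^{a-1}R$ is dominated by a multiple of $(1+|y|)^{2-m}$, and so is $\eps^{a-1}R'$. This function belongs to $L^p$ because $m>5$. Moreover $\eps^{a-1}R$ converges pointwise to $L_{H_W+H'}\U$, which equals $L_{H'}\U$ by \eqref{LH}. This proves (1) and (2).

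For (3), write $\U^\eps=\eps^{-a}\U(\cdot/\eps)$. The vector terms in \eqref{Dh} and the derivatives of $\chi$ do not contribute to $(D_hU,U)$. By \eqref{stress},
\[
J(U)=\frac12\int\chi^2\Big(\frac{\tr B}m|\U^\eps|^{2^*}+(\Omega\,\U^\eps,\U^\eps)\Big)-\frac1{2^*}\int\chi^{2^*}|\U^\eps|^{2^*}.
\]
Since $\tr h=0$, we have $\tr B=m+\frac18|h|^2+O(|h|^3)$. The terms not involving $h$ add up to $c_0+O(\eps^m)$. Divide the remaining terms by $\eps^4$, rescale, and apply dominated convergence. The same argument applies after differentiating under the integral, because $|\pa_\mu\U|\lesssim|\U|$.
\end{proof}

\subsection{The strict inequality}

\begin{proof}[Proof of Theorem \ref{main2}\,(1)]
Take $g'=g$, $q=x_0$, $\mu=1$, and $\ga$ with $\alpha=(A_W\ga,\ga)<0$. By \eqref{chart} and \eqref{LH} we have the improved bound $|R|\lesssim\eps^ar^{3-m}$. Put $I=\int|U|^{2^*}=I_0+O(\eps^m)$. Lemma \ref{lemOne} gives
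\[
\inp RU=2J(U)-\frac Im=2\alpha\eps^4+o(\eps^4).
\]
Since $1<p<2$ and $|f(U)|^{p-2}f(U)=U$,
\[
\Big|\,|f(U)+R|^p-|U|^{2^*}-p(U,R)\Big|\lesssim\min\big\{|f(U)|^{p-2}|R|^2,\ |R|^p\big\}.
\]
Fix a small $\rho>0$. For $|x|\leq\rho$, the first term of the minimum is $\lesssim\eps^{m-2}r^{8-2m}\leq\eps^4r^{2-m}$. Its integral is at most $C\rho^2\eps^4$, with $C$ independent of $\rho$. For $|x|\geq\rho$, the second term is $O(\eps^{m(m-1)/(m+1)})=o(\eps^4)$. As $\rho$ is arbitrary,
\[
\|D_gU\|_p^p=I+p\inp RU+o(\eps^4),\qquad\inp{D_gU}U=I+\inp RU .
\]
The quotient in \eqref{BHL} at $U$ is therefore $I_0^{1/m}\big(1+2\alpha I_0^{-1}\eps^4+o(\eps^4)\big)$, which is less than $I_0^{1/m}$ for small $\eps$. For a fixed test spinor, the quotient depends continuously on the metric in the $C^1$-topology.
\end{proof}

\section{Perturbations of the background metric}\label{sec4}

In this section $W=W(x_0)$ and $A=A_W$ is positive definite. We prove the following.

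\begin{Prop}\label{propTwo}
Let $O$ be a neighborhood of $x_0$ and let $\delta>0$. There is a metric $\tilde g$, with $\tilde g=g$ outside $O$ and $\|\tilde g-g\|_{C^2}<\delta$, such that for every metric in a $C^2$-neighborhood of $\tilde g$, Eq.~\eqref{SY} has a solution with
\[
2I_0<\int_M|\psi|^{2^*}<2I_0+\delta,\qquad\int_{M\setminus O}|\psi|^{2^*}<\delta .
\]
\end{Prop}

\subsection{The limit problem and the choice of the metric}\label{data}

For $\mu_1,\mu_2>0$ and unit spinors $\ga_1,\ga_2$, put
\[
\alpha_j=(A\ga_j,\ga_j),\qquad\theta=-(e_1\cdot\ga_1,\ga_2),\qquad b=m^m\int_{\R^m}(1+|y|^2)^{-\frac{m+2}2}dy,
\]
and
\[
F_0=\mu_1^4\alpha_1+\mu_2^4\alpha_2-b\,(\mu_1\mu_2)^a\,\theta .
\]
Write $\mu_1=e^{s+t}$, $\mu_2=e^{s-t}$ and $w=(t,\ga_1,\ga_2)$, and consider only the region $\theta>0$. With $P=e^{4t}\alpha_1+e^{-4t}\alpha_2$ we have $F_0=e^{4s}P-e^{(m-1)s}b\theta$. Since $m>5$, this has a unique maximum in $s$, at a point $s_*(w)$ depending smoothly on $w$. Putting $s=s_*(w)+\nu$, we get
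\begin{equation}\label{F0}
F_0=\Theta(w)\,\varphi(\nu),\qquad\Theta=C_mP^{\frac{m-1}{m-5}}\theta^{-\frac4{m-5}},\qquad\varphi(\nu)=\frac{(m-1)e^{4\nu}-4e^{(m-1)\nu}}{m-5},
\end{equation}
where $C_m>0$. Note that $\varphi(0)=1$, $\varphi'(0)=0$ and $\varphi''(0)<0$.

As $A>0$, the function $\Theta$ is positive, and it tends to infinity when $|t|\to\infty$ or $\theta\to0$. Hence
\[
Y_0=\{w:\ \Theta(w)\leq\min\Theta+1\}
\]
is compact. For $w\in Y_0$ and $|\nu|\leq1$, the numbers $\mu_j$ stay in a compact interval $\Lambda\subset(0,\infty)$.

Next we choose the shape of the perturbation. Let $k=-\chi(\cdot/L)H_W$. Since $\cq$ is quadratic in $H$, we can write
\begin{equation}\label{Qeta}
\cq\big(H_W+\eta\,k(\cdot+\xi);\mu,\ga\big)=\mu^4(A\ga,\ga)+\eta\,\cb(\xi,\mu,\ga)+O(\eta^2),
\end{equation}
with $\cb$ smooth. By dominated convergence, $\cb(0,\mu,\ga)\to-2\mu^4(A\ga,\ga)$ as $L\to\infty$. For fixed $L$, we have $\cb(\xi,\mu,\ga)\to0$ as $|\xi|\to\infty$. Both limits are uniform in $\mu\in\Lambda$ and $\ga$. We may thus fix $L$, $R_0$ and $c_1>0$ such that
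\begin{equation}\label{well}
\cb(\xi,\mu,\ga)\geq\cb(0,\mu,\ga)+c_1\qquad\text{for }|\xi|=R_0,\ \mu\in\Lambda,\ |\ga|=1 .
\end{equation}

Two parameters remain: $\eta\in(0,1]$ and $\eps$. \emph{From now on, the constants $C$ and those implied by $O(\cdot)$ and $\lesssim$ are independent of $\eta$ and $\eps$. The symbol $o(1)$ refers to $\eps\to0$ with $\eta$ fixed, uniformly in all other variables.} Put
\[
d=\eps^{\frac{m-5}{m-1}},\qquad x_1=x_0,\qquad x_2=\Phi_{x_0}(d\,e_1).
\]
Then $(\eps/d)^{m-1}=\eps^4$ and $\eps\ll d\ll1$. Define
\[
g_\eps=g+\eta\,\eps^2\sum_{j=1}^2(\Phi_{x_j})_*\big[k(\cdot/\eps)\big].
\]
For small $\eps$ this is a metric, it equals $g$ outside $O$, and $\|g_\eps-g\|_{C^2}\leq C\eta$.

Let $g'$ be \emph{any} metric with $\|g'-g_\eps\|_{C^2}<\eps^4$. In the rest of this section $D$, $J$ and $\inp\cdot\cdot$ refer to $g'$. We identify the spinor bundles of $g$ and $g'$ as in \cite{BG}. The coefficients of $D-D_g$ are bounded by $C(|g'-g|+|\nabla(g'-g)|)$, and $\|g'-g\|_{C^1}\lesssim\eps$. Hence the bilinear form of $D$ on $E$ converges in norm to that of $D_g$.

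Let $K=\ker D_g$, with the $L^2(g)$-norm $|\cdot|$. This space is finite dimensional and may be trivial. Since $g_\eps-g$ is supported in a set of volume $O(\eps^m)$,
\begin{equation}\label{Dkappa}
\|D\ka\|_p\lesssim\big(\eps^{1+\frac{m+1}2}+\eps^4\big)|\ka|\lesssim\eps^4|\ka|\qquad\text{for }\ka\in K .
\end{equation}

\subsection{The approximate solutions}

Our parameters are $z=(\xi_j,\mu_j,\ga_j)_{j=1,2}$, with $|\xi_j|\leq R_0$, $\mu_j\in\Lambda$ and $|\ga_j|=1$, and a spinor $\ka\in K$ with
\[
|\ka|\leq\eps^\beta,\qquad\beta=2-\frac3{2m}.
\]
All estimates below also hold on a slightly larger parameter set. For $m\geq6$ the exponent $\beta$ satisfies
\begin{equation}\label{beta}
\frac32<\beta<2,\qquad2^*\beta>4,\qquad2<(2^*-1)\beta<a,\qquad a+\beta>4 .
\end{equation}
Put
\[
q_j=\Phi_{x_j}(\eps\xi_j),\qquad U_j=T_{q_j}\U_{\mu_j,\ga_j},\qquad U=U_1+U_2,\qquad R_j=DU_j-f(U_j).
\]
In the chart $\Phi_{q_j}$ the metric $g'$ satisfies \eqref{adm} with $H'=\eta\,k(\cdot+\xi_j)$. Indeed, $g'-g$ is everywhere $O(\eps^2)$ with gradient $O(\eps)$, and the other well escapes to infinity under rescaling. So Lemma \ref{lemOne} applies to each $U_j$.

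\begin{Lem}\label{lemInt}
We have
\begin{equation}\label{err}
\|J'(U+\ka)\|_{E^*}\leq\eps^2\big(C\eta+o(1)\big).
\end{equation}
Moreover, for $\{i,j\}=\{1,2\}$ and $Z_j=\mu_j\pa_{\mu_j}U_j$,
\begin{equation}\label{inter}
\begin{aligned}
\inp{f(U_j)}{U_i}&=\eps^4\big(b(\mu_1\mu_2)^a\theta+o(1)\big),\\
\inp{f'(U_j)Z_j}{U_i}&=\eps^4\big(ab(\mu_1\mu_2)^a\theta+o(1)\big).
\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
Write
\[
J'(U+\ka)=R_1+R_2+D\ka-\big[f(U)-f(U_1)-f(U_2)\big]-\big[f(U+\ka)-f(U)\big].
\]
By Lemma \ref{lemOne}\,(2), $\|R_j\|_p\leq\eps^2(C\eta+o(1))$. The term $D\ka$ is controlled by \eqref{Dkappa}. The first bracket is $o(\eps^2)$ in $L^p$ by \eqref{A2} and \eqref{B1}. By \eqref{A1} and \eqref{B3}, the second bracket has $L^p$-norm $\lesssim\eps|\ka|+|\ka|^{2^*-1}$, which is $o(\eps^2)$ by \eqref{beta}. This proves \eqref{err}.

To prove \eqref{inter}, let $j=1$. On the ball of radius $d/2$ about $q_1$, the spinor $\eps^{-a}d^{m-1}U_2(\Phi_{q_1}(\eps y))$ is bounded, and it converges locally uniformly in $y$ to $(m\mu_2)^ae_1\cdot\ga_2$. The spinor $f(\U_{\mu,\ga})$ is $O((1+|y|)^{-m-1})$, and
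\[
\int_{\R^m}f(\U_{\mu,\ga})=b\,m^{-a}\mu^a\,\ga .
\]
By dominated convergence the ball contributes $\eps^{m-1}d^{1-m}\big(b(\mu_1\mu_2)^a(\ga_1,e_1\cdot\ga_2)+o(1)\big)$, and $(\ga_1,e_1\cdot\ga_2)=\theta$. The complement of the ball contributes $O((\eps/d)^m)=o(\eps^4)$. This gives the first formula. The second follows in the same way, with $\mu\pa_\mu f(\U_{\mu,\ga})$ in place of $f(\U_{\mu,\ga})$. The case $j=2$ is symmetric.
\end{proof}

\subsection{The finite dimensional reduction}

For $\Z\in\mathsf T_{\mu_j,\ga_j}$ put $X_j(\Z)=\eps^{-1}T_{q_j}(\chi\Z)$, where $\chi\Z$ denotes the spinor $y\mapsto\chi(y)\Z(y)$. These spinors are bounded in $L^p$, and so are their derivatives with respect to $z$. Let $\mathcal X_z$ be their span, and put
\[
E_z=\{\phi\in E:\ \inp\phi X=0\ \text{ for all }X\in\mathcal X_z+K\}.
\]
Let $\mathcal Z_z$ be the span of the spinors $T_{q_j}\Z$, which are bounded in $W^{1,p}$ and hence in $E$. As $\eps\to0$, the pairing
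\begin{equation}\label{pairing}
(\mathcal X_z\oplus K)\times(\mathcal Z_z\oplus K)\to\R
\end{equation}
becomes block diagonal. Its limiting blocks are the forms $\int\chi\,(\Z,\Z')$ on $\mathsf T_{\mu_j,\ga_j}$ and the $L^2$-product on $K$. They are positive definite, because the $\Z$ are real analytic. So \eqref{pairing} is uniformly non-degenerate for small $\eps$.

\begin{Lem}\label{lemLin}
For small $\eps$, the operator $\mathcal L=D-f'(U)$ induces an isomorphism $E_z\to E_z^*$ with uniformly bounded inverse.
\end{Lem}

\begin{proof}
As $\mathcal L$ is symmetric, it is enough to bound it from below. Suppose that, along a sequence $\eps\to0$, there are $\phi\in E_z$ with $\|\phi\|=1$ and $\mathcal L\phi\to0$ in $E_z^*$. We may assume that $\eta$ and $z$ converge. Then $\mathcal L\phi=X+o(1)$ in $E^*$ for some $X\in\mathcal X_z+K$.

For $Z=T_{q_j}\Z$ and $i\neq j$, \eqref{A1} gives $|\mathcal LZ|\lesssim|R'|+|U_i|^{2^*-2}|Z|$. This tends to $0$ in $L^p$, by Lemma \ref{lemOne}\,(1) and because $U_i$ and $Z$ concentrate in disjoint balls. Also $\mathcal L\ka\to0$ in $L^p$ for each $\ka\in K$, by \eqref{Dkappa} and \eqref{B3}. Testing with $\mathcal Z_z\oplus K$ and using \eqref{pairing}, we get $X\to0$. Thus $\mathcal L\phi\to0$ in $E^*$.

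The rescaled spinors $\eps^ae^{au}\phi(\Phi_{q_j}(\eps y))$ are bounded in $L^{2^*}$ and in $H^{1/2}_{loc}$. A subsequence converges in $L^2_{loc}$ to a solution $\phi_j\in L^{2^*}(\R^m)$ of $D_0\phi_j=f'(\U)\phi_j$. This limit satisfies $\int\chi\,(\phi_j,\Z)=0$ for all $\Z\in\mathsf T_{\mu_j,\ga_j}$, so $\phi_j=0$ by \eqref{nondeg}.

Outside the ball of radius $N\eps$ about $q_j$, the $L^m$-norm of $|U_j|^{2^*-2}$ tends to $0$ as $N\to\infty$, uniformly in $\eps$. Together with the local convergence, this gives $f'(U)\phi\to0$ in $L^p$. Hence $D\phi\to0$, and therefore $D_g\phi\to0$, in $E^*$. Since $\phi$ is asymptotically orthogonal to $K=\ker D_g$, we obtain $\|\phi\|\to0$, a contradiction.
\end{proof}

\begin{Lem}\label{lemRed}
For small $\eps$ there is a $C^1$ map $(z,\ka)\mapsto\phi\in E_z$ such that $\psi=U+\ka+\phi$ satisfies
\begin{equation}\label{phi}
J'(\psi)\in\mathcal X_z+K,\qquad\|\phi\|+\|J'(\psi)\|_{E^*}\leq\eps^2\big(C\eta+o(1)\big).
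\end{equation}
If $(z,\ka)$ is a critical point of $F(z,\ka)=J(\psi)$, then $\psi$ is a critical point of $J$.
\end{Lem}

\begin{proof}
By \eqref{A1},
\[
\|f'(U+\ka+\phi)-f'(U)\|_m\lesssim\|\ka+\phi\|^{2^*-2}.
\]
So on a small ball of $E_z$, of radius independent of $\eps$, the derivative of $\phi\mapsto J'(U+\ka+\phi)|_{E_z}$ is close to $\mathcal L$. Lemma \ref{lemLin}, \eqref{err} and the contraction principle give a unique zero in this ball, and it satisfies \eqref{phi}. It is $C^1$ in $(z,\ka)$ by the implicit function theorem.

Let $\pa$ be the derivative with respect to one of the parameters. Differentiating the conditions that define $E_z$ gives
\begin{equation}\label{dphi}
\inp{\pa\phi}{\ka'}=0\quad(\ka'\in K),\qquad\inp{\pa\phi}{X_j(\Z)}=-\inp\phi{\pa X_j(\Z)}=O(\|\phi\|).
\end{equation}
The derivatives of $U+\ka$ with respect to $\xi_j,\mu_j,\ga_j,\ka$ form a basis of $\mathcal Z_z\oplus K$, up to errors $o(1)$ in $L^{2^*}$. By \eqref{pairing} and \eqref{dphi}, an element of $\mathcal X_z+K$ that annihilates all the derivatives $\pa\psi$ is zero. This proves the last assertion.
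\end{proof}

\subsection{Expansion of the reduced functional}

\begin{Lem}\label{lemExp}
The reduced functional satisfies
\begin{align}
F&=2c_0+\eps^4\Big(F_0+\eta\sum_{j=1}^2\cb(\xi_j,\mu_j,\ga_j)+O(\eta^2)+o(1)\Big),\label{E1}\\
\mu_j\pa_{\mu_j}F&=\eps^4\big(\mu_j\pa_{\mu_j}F_0+O(\eta)+o(1)\big).\label{E2}
\end{align}
Moreover, for small $\eps$,
\begin{equation}\label{E3}
\pa_\ka F[\ka]<0\qquad\text{when }|\ka|=\eps^\beta .
\end{equation}
\end{Lem}

\begin{proof}
\emph{Proof of \eqref{E1}.} The Hessian of $J$ is bounded on bounded sets. So \eqref{err} and \eqref{phi} give
\[
F=J(U+\ka)+\eps^4\big(O(\eta^2)+o(1)\big).
\]
By \eqref{Dkappa}, \eqref{B3} and \eqref{beta},
\[
|J(U+\ka)-J(U)|\lesssim\eps^4|\ka|+\eps^a|\ka|+|\ka|^{2^*}=o(\eps^4).
\]
By \eqref{A3} and \eqref{B1},
\[
J(U)=J(U_1)+J(U_2)+\inp{R_1}{U_2}-\inp{f(U_2)}{U_1}+o(\eps^4),
\]
and $\inp{R_1}{U_2}=o(\eps^4)$ by \eqref{B2}. Now apply Lemma \ref{lemOne}\,(3), \eqref{Qeta} and \eqref{inter}.

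\medskip
\emph{Proof of \eqref{E2}.} Take $j=1$. By \eqref{phi} and \eqref{dphi},
\[
\mu_1\pa_{\mu_1}F=J'(\psi)[Z_1]+\eps^4\big(O(\eta^2)+o(1)\big).
\]
Put $\omega=\ka+\phi$, $R_1'=DZ_1-f'(U_1)Z_1$, and
\[
\mathcal N=f(\psi)-f(U_1)-f(U_2)-f'(U_1)(U_2+\omega).
\]
Since $D$ and $f'(U_1)$ are symmetric,
\[
J'(\psi)[Z_1]=\inp{R_1}{Z_1}-\inp{f'(U_1)Z_1}{U_2}+\inp{R_2}{Z_1}+\inp{R_1'}\omega-\inp{\mathcal N}{Z_1}.
\]
The first term is $\mu_1\pa_{\mu_1}J(U_1)$. By Lemma \ref{lemOne}\,(3) and \eqref{inter}, the first two terms together equal
\[
\eps^4\big(4\mu_1^4\alpha_1-ab(\mu_1\mu_2)^a\theta+O(\eta)+o(1)\big),
\]
which is the right hand side of \eqref{E2}. The third term is $o(\eps^4)$ by \eqref{B2}. The fourth is bounded by
\[
C\big(\eps^2\|\phi\|+\eps^a|\ka|\big)=\eps^4\big(O(\eta)+o(1)\big).
\]
For the last term we use $|Z_1|\lesssim|U_1|$, the inequality \eqref{A4}, and \eqref{B1}--\eqref{B3}. They give
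\[
|\inp{\mathcal N}{Z_1}|\lesssim o(\eps^4)+o(\eps^2)\|\phi\|+\eps^a|\ka|+\|\phi\|^2+\eps|\ka|^2 .
\]
By \eqref{phi} and \eqref{beta}, this is $\eps^4(O(\eta^2)+o(1))$.

\medskip
\emph{Proof of \eqref{E3}.} The space $E_z$ does not depend on $\ka$, so $\pa_\ka\phi$ takes values in $E_z$. Hence
\[
\pa_\ka F[\ka]=J'(\psi)[\ka]=\inp\psi{D\ka}-\inp{f(\psi)}\ka .
\]
By \eqref{A1}, we have pointwise $|f(\psi)-f(\ka)|\lesssim|U+\phi|^{2^*-1}+|\ka|^{2^*-2}|U+\phi|$. All norms on $K$ are equivalent. So \eqref{Dkappa}, \eqref{phi} and \eqref{B3} give, for some $c>0$,
\[
\pa_\ka F[\ka]\leq-c|\ka|^{2^*}+C|\ka|\big(\eps^4+\eps^a+\eps^{2(2^*-1)}\big)+C|\ka|^{2^*-1}\big(\eps^a+\eps^2\big).
\]
When $|\ka|=\eps^\beta$, the first term dominates, because $\beta<2<a$ and $(2^*-1)\beta<\min\{a,4\}$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{propTwo}]
We use the coordinates $(w,\nu)$ of Section \ref{data} and apply Lemma \ref{lemW} with
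\[
Y=\{(w,\xi_1,\xi_2):\ w\in Y_0,\ |\xi_j|\leq R_0\},\qquad Q=\{|\nu|\leq\eta^{2/3}\}\times\{|\ka|\leq\eps^\beta\}.
\]
If $K=0$, the second factor of $Q$ is omitted.

Since $\pa_\nu=\mu_1\pa_{\mu_1}+\mu_2\pa_{\mu_2}$, formulas \eqref{F0} and \eqref{E2} give
\[
\eps^{-4}\pa_\nu F=\Theta(w)\varphi'(\nu)+O(\eta)+o(1).
\]
For small $\eta$ we have $\pm\Theta\,\varphi'(\pm\eta^{2/3})\leq-c\,\eta^{2/3}$. Together with \eqref{E3}, this shows that condition $(i)$ holds if first $\eta$ and then $\eps$ are small.

For condition $(ii)$, let $\mu_j^0(w)$ be the value of $\mu_j$ at $\nu=0$, and define
\[
G(w,\xi_1,\xi_2)=\Theta(w)+\eta\sum_{j=1}^2\cb\big(\xi_j,\mu_j^0(w),\ga_j\big).
\]
By \eqref{E1} and $\varphi'(0)=0$,
\begin{equation}\label{FG}
\eps^{-4}(F-2c_0)=G+O(\eta^{4/3})+o(1)\qquad\text{on }Y\times Q .
\end{equation}
Let $y_0$ minimize $G$ on $Y$. At a point of $Y$ with $|\xi_j|=R_0$, replacing $\xi_j$ by $0$ lowers $G$ by at least $c_1\eta$, by \eqref{well}. At a point with $w\in\pa Y_0$ we have $G\geq\min\Theta+1-C\eta$, while $G(y_0)\leq\min\Theta+C\eta$. Thus, for small $\eta$,
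\[
G\geq G(y_0)+c_1\eta\qquad\text{on }\pa Y .
\]
By \eqref{FG}, condition $(ii)$ holds if first $\eta$ and then $\eps$ are small.

Fix such an $\eta$, small enough also to ensure $\|g_\eps-g\|_{C^2}<\delta$ and $G\geq\frac12\min\Theta$. For small $\eps$, Lemmas \ref{lemW} and \ref{lemRed} give a solution $\psi=U_1+U_2+\ka+\phi$ of Eq.~\eqref{SY} for each metric $g'$ with $\|g'-g_\eps\|_{C^2}<\eps^4$. By \eqref{FG},
\[
\int_M|\psi|^{2^*}=2mF=2I_0+2m\,\eps^4\big(G+O(\eta^{4/3})+o(1)\big),
\]
which lies in $(2I_0,2I_0+\delta)$ when $\eta$ and $\eps$ are small. Finally, $\psi\to0$ in $L^{2^*}(M\setminus O)$ as $\eps\to0$. We take $\tilde g=g_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}\,(2)]
We may assume $\delta<I_0$. Choose disjoint balls $O_1,\dots,O_\ell\subset O$ so close to $x_0$ that $A_{W(x)}>0$ at their centers. Apply Proposition \ref{propTwo} in these balls one after another. At each step, make the perturbation so small in $C^2$ that the new metric stays in the neighborhoods obtained before, and within distance $\delta$ of $g$. For all metrics near the last one we get solutions $\psi_1,\dots,\psi_\ell$. More than half of $\int_M|\psi_i|^{2^*}$ comes from $O_i$, so their lengths are pairwise different.
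\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{cor}]
Choose $x_0\in O$, and take the chart $\Phi_{x_0}$ and a cut-off function supported in $O$. Adding the cut-off of $H_{W'}$ to $g$ changes $W(x_0)$ by $W'$, and this change of the metric is $C^\infty$-small when $W'$ is small. By Lemma \ref{lemA}, we may therefore assume that $A_{W(x_0)}$ is invertible.

If it has a negative eigenvalue, then \eqref{strict} holds near $g$ by Theorem \ref{main2}\,(1), and Ammann's theorem gives a solution with $0<\int_M|\psi|^{2^*}<I_0$. Otherwise it is positive definite, and Theorem \ref{main2}\,(2) applies. This proves both statements.
\end{proof}

\appendix
\section{Appendix}

\subsection{Pointwise inequalities}

In this subsection $\mathsf a,\mathsf b,\mathsf c\in\mbs_m$. The map $f'$ is smooth away from $0$ and homogeneous of degree $2^*-2\in(0,1)$. Hence
\begin{equation}\label{A1}
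\begin{aligned}
|f(\mathsf a+\mathsf b)-f(\mathsf a)|&\lesssim(|\mathsf a|+|\mathsf b|)^{2^*-2}|\mathsf b|,\\
|f'(\mathsf a+\mathsf b)-f'(\mathsf a)|&\lesssim\min\{|\mathsf b|^{2^*-2},\,|\mathsf a|^{2^*-3}|\mathsf b|\},\\
|f(\mathsf a+\mathsf b)-f(\mathsf a)-f'(\mathsf a)\mathsf b|&\lesssim|\mathsf a|^{2^*-3}|\mathsf b|^2 .
\end{aligned}
\end{equation}
Expanding about the larger of $\mathsf a$ and $\mathsf b$, and using $2<2^*<3$, we get
\begin{gather}
|f(\mathsf a+\mathsf b)-f(\mathsf a)-f(\mathsf b)|\lesssim(|\mathsf a||\mathsf b|)^{\frac{2^*-1}2},\label{A2}\\
\Big||\mathsf a+\mathsf b|^{2^*}-|\mathsf a|^{2^*}-|\mathsf b|^{2^*}-2^*(f(\mathsf a),\mathsf b)-2^*(f(\mathsf b),\mathsf a)\Big|\lesssim(|\mathsf a||\mathsf b|)^{\frac{2^*}2}.\label{A3}
\end{gather}
We also have
\begin{multline}\label{A4}
|\mathsf a|\,\big|f(\mathsf a+\mathsf b+\mathsf c)-f(\mathsf a)-f(\mathsf b)-f'(\mathsf a)(\mathsf b+\mathsf c)\big|\\
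\lesssim(|\mathsf a||\mathsf b|)^{\frac{2^*}2}+(|\mathsf a||\mathsf b|)^{\frac{2^*-1}2}|\mathsf c|+|\mathsf a|^{2^*-2}|\mathsf c|^2 .
\end{multline}
For $\mathsf c=0$ this follows in the same way as \eqref{A3}. It remains to bound
\[
\Delta=|\mathsf a|\,|f(\mathsf a+\mathsf b+\mathsf c)-f(\mathsf a+\mathsf b)-f'(\mathsf a)\mathsf c|.
\]
If $|\mathsf b|\leq|\mathsf a|/2$, then \eqref{A1} gives $\Delta\lesssim|\mathsf a|^{2^*-2}(|\mathsf c|^2+|\mathsf b||\mathsf c|)$, as required. If $|\mathsf b|\geq|\mathsf a|/2$, it gives $\Delta\lesssim|\mathsf a||\mathsf b|^{2^*-2}|\mathsf c|+|\mathsf a||\mathsf c|^{2^*-1}$. Here the first term is $\lesssim(|\mathsf a||\mathsf b|)^{(2^*-1)/2}|\mathsf c|$. The second is bounded by the first when $|\mathsf c|\leq|\mathsf b|$, and by $C|\mathsf a|^{2^*-2}|\mathsf c|^2$ otherwise.

\subsection{Some basic integrals}

Let $r_j=\eps+\dist(\cdot,q_j)$. Splitting $M$ into the balls of radius $d/2$ about $q_1$, $q_2$ and their complement, we find
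\[
\int(r_1r_2)^{-m}\lesssim d^{-m}\ln\frac d\eps,\qquad\int r_1^{2-m}r_2^{1-m}\lesssim d^{3-m},\qquad\int(r_1r_2)^{-\frac{m+1}2}\lesssim d^{-1}.
\]
We combine these with Lemma \ref{lemOne}\,(1) and the relation $(\eps/d)^{m-1}=\eps^4$. The first integral gives
\begin{equation}\label{B1}
\int(|U_1||U_2|)^{\frac{2^*}2}\lesssim\eps^{\frac{4m}{m-1}}|\ln\eps|=o(\eps^4),\qquad\big\|(|U_1||U_2|)^{\frac{2^*-1}2}\big\|_p=o(\eps^2).
\end{equation}
For $i\neq j$, the other two give
\begin{equation}\label{B2}
\int|R_i|\,(|U_j|+|Z_j|)\lesssim\eps^4d^2,\qquad\int(|U_1||U_2|)^{\frac{2^*-1}2}\lesssim\eps^{a+1}d^{-1}\leq\eps^a .
\end{equation}
Finally, since $2p<m$, the same pointwise bounds yield
\begin{equation}\label{B3}
\int\big(|U_j|+|U_j|^{2^*-1}+|R_j'|\big)\lesssim\eps^a,\qquad\big\||U_j|^{2^*-2}\big\|_p\lesssim\eps .
\end{equation}

\end{document}
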